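# EXACT CLASSICALITY FOR INTERACTING PRIMORDIAL FLUCTUATIONS: THRESHOLD AND ANALOGIES

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that self-interacting scalar fluctuations, averaged over comoving cells, are exactly equivalent to a classical stochastic process once an explicitly known noise is added to the recorded amplitudes. The multi-time generalisation of the Wigner function then becomes non-negative for every initial state. This holds for a class of analytic potentials with bounded second derivative, and it requires neither infinite squeezing, nor a truncation of perturbation theory, nor an environment. The noise threshold is independent of the volume and of the ultraviolet cutoff. During inflation it falls exponentially with the number of e-folds that the cells have spent outside the Hubble radius. Two analogies mark the limits of the result. The free particle shows that the threshold is optimal up to a numerical factor. The kicked particle shows that, with interactions, Gaussian noise can fail however broad it is.

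## 1 Introduction

According to the inflationary scenario, the inhomogeneities of the Universe began as quantum fluctuations. They are nevertheless treated as classical random fields when they are evolved or compared with data. Kiefer and Polarski [1], building on [2], justified this practice for linear perturbations. They showed that in the limit of infinite squeezing, and for almost all initial states, quantum expectation values become averages over a classical stochastic process. They also argued that an environment selects the field amplitude as the classical variable.

For linear dynamics one can dispense with the limit. Gaussian smoothing over a phase-space area of order $\hbar$ makes every Wigner function non-negative [3]. A linearly coupled environment performs such a smoothing in a finite time [4], and this also happens during inflation [5].

Less is known in the presence of interactions. Classical and quantum correlators have been compared in perturbation theory, where they agree approximately in suitable regimes [6–9]. Rigorous error bounds exist for non-linear systems with finitely many degrees of freedom coupled to an environment [10]. On the other hand, every non-Gaussian pure state has a Wigner function with negative values [11]. Ireland and Vennin [12] recently found that this negativity can grow outside the Hubble radius, and concluded that squeezing alone does not ensure classicality.

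In the present article we prove that an exact equivalence survives interactions. We use the Keldysh quasi-probability [13,14], which extends the Wigner function to observables at several times and generates the symmetrised in-in correlators. We add independent noise to its arguments and leave the dynamics untouched. This differs from an actual sequence of measurements, whose statistics are positive automatically but whose back reaction changes the later evolution [14]. We find that the smoothed distribution is non-negative for all states as soon as

$$\sigma^2\ \ge\ 12\,m\,n\,c .$$

Here $\sigma$ is the scale of the noise, $m$ the exponent of its power-law tails, $n$ the number of times, and $c$ an explicit bound on the commutator of the cell amplitudes. The number of cells does not appear. To our knowledge, no exact and state-independent result of this kind was previously known for an interacting field.

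Several ideas are borrowed. Finite resolution as a route to classicality was advocated in [15], and positivity of a quasi-probability as a criterion for histories in [16]. Our condition on the potential is of the type used for commutator bounds in anharmonic lattices [17]. The search for an exact threshold independent of the volume was suggested by the separability theorem for Gibbs states in [18], although the proof here is different.

The plan is the following. Section 2 derives an expansion for the commutators of the interacting field. Section 3 states and proves the equivalence. Section 4 uses the free and the kicked particle to show what cannot be improved. Section 5 evaluates the threshold for inflation and discusses the environment. Section 6 contains the conclusions.

## 2 Dynamics of interacting fluctuations

We consider real scalar fields $\phi=(\phi^1,\dots,\phi^r)$ in a spatially flat Friedmann Universe, on a three-torus of comoving volume $\mathcal V$, during a time interval $[t_1,t_n]$. We put $\hbar=1$. The scale factor is smooth and obeys $a''\ge0$ in conformal time, that is, $\dot H+2H^2\ge0$. This includes inflation and the radiation and matter eras.

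As an ultraviolet cutoff we take any even, non-negative trigonometric polynomial $\chi$ of unit integral, for example a Fejér kernel of arbitrarily high order. With $\Phi=\chi*\phi$, the Hamiltonian is

$$
\hat H(t)=\int d^3x\left[\frac{\pi^2}{2a^3}+\frac a2(\nabla\phi)^2+a^3V(t,\Phi(x))\right]. \tag{1}
$$

Only the finitely many Fourier modes contained in $\chi$ interact or enter our observables, and we drop the others. The potential is smooth. We assume that its Hessian is the Fourier transform of a matrix-valued measure,

$$
V''(t,\phi)=\int e^{\mathrm iq\cdot\phi}\,\mu_t(dq),\qquad M_\xi(t)\equiv\int e^{\xi|q|}\,\|\mu_t\|(dq), \tag{2}
$$

and that $M_\sigma(t)$ is bounded on $[t_1,t_n]$ for the noise scale $\sigma>0$ used below. Here $\|\mu_t\|$ is the total variation in the operator norm. Mass terms and cosines are allowed for every $\sigma$, and the plateau $\tanh^2(\phi/f)$ is allowed for $\sigma<\pi f/2$. We do not assume that $M_\sigma$ is small.

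All field derivatives of $V$ of order two or higher are bounded. For such potentials the unitary propagator exists and preserves the Schwartz space $\mathcal S$. It is also bounded, uniformly on compact time intervals, in each norm $\|\psi\|_{(b)}=\sum_Z\|Z\psi\|$, where $Z$ runs over the canonical monomials of degree at most $b$ [19]. (A change of time variable removes the factor $a^{-3}$ from the kinetic term.) Identities involving unbounded operators are understood on $\mathcal S$. We work in the Heisenberg picture.

Let $G(t,t';x)$, for $t\ge t'$, solve the free massless equation with $G=0$ and $a^3\partial_tG=\delta(x)$ at $t=t'$. Then $y=a(t)a(t')G$ obeys $y''-\nabla^2y=(a''/a)y$ with data $y=0$, $y'=\delta$. The flat retarded kernel in three dimensions is a positive measure. Since $a''\ge0$, so is every term of the Born series for $y$, and hence so is $G$. Integrating the field equation over space gives its total mass. We can therefore write

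$$
\chi*G*\chi=d(t,t')\,\kappa_{tt'}(x),\qquad d(t,t')=\int_{t'}^t\frac{d\tau}{a^3(\tau)}, \tag{3}
$$

where $\kappa_{tt'}$ is an even *probability density*. Our bounds use nothing else about $\kappa$, which is why they do not depend on the cutoff.

The Heisenberg equation takes the form

$$
\Phi(t,x)=\Phi_0(t,x)-\int_{t'}^t d\tau\,a^3(\tau)\,d(t,\tau)\int d^3y\;\kappa_{t\tau}(x-y)\,V'(\tau,\Phi(\tau,y)), \tag{4}
$$

where $\Phi_0$ is the free evolution of the data at $t'$. For a probability measure $p$ on the torus, called a window, put $\Phi(t,p)=\int p(dx)\,\Phi(t,x)$. We call the unitary operator

$$
E(t,k,p)=e^{\mathrm ik\cdot\Phi(t,p)},\qquad k\in\mathbb R^r, \tag{5}
$$

a *letter*. A *word* $w$ is a finite product of letters times a phase. Its *length* $|w|$ is the sum of the $|k|$ of its letters.

We need the commutator of two letters. Let $t\ge t'$ and $C(t,x)=[\Phi(t,x),\,k'\cdot\Phi(t',p')]$. In the representation in which $\Phi(\tau,y)$ is diagonal we use

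$$V'(\phi)-V'(\tilde\phi)=\int_0^1d\theta\;V''\big(\theta\phi+(1-\theta)\tilde\phi\big)(\phi-\tilde\phi).$$

Equations (2) and (4) then give

$$
\begin{aligned}
C(t,x)={}&-\mathrm ik'\,d(t,t')\,(\kappa_{tt'}*p')(x)-\int_{t'}^td\tau\,a^3(\tau)\,d(t,\tau)\int d^3y\;\kappa_{t\tau}(x-y)\\
&\times\int\mu_\tau(dq)\int_0^1d\theta\;e^{\mathrm i\theta q\cdot\Phi(\tau,y)}\,C(\tau,y)\,e^{\mathrm i(1-\theta)q\cdot\Phi(\tau,y)} .
\end{aligned} \tag{6}
$$

This equation can be iterated indefinitely. Indeed $\|C\psi\|\le\text{const}\,\|\psi\|_{(2)}$, and each inserted letter increases $\|\psi\|_{(2)}$ at most by a factor $\text{const}\,(1+|q|)^2$. Because the times are ordered, the remainder after $b$ steps is at most $\text{const}^b\,\|\psi\|_{(2)}/b!$, which tends to zero.

We insert the resulting series into the Duhamel formula

$$
[e^{\mathrm iA},e^{\mathrm iB}]=-\int_0^1\!d\theta\int_0^1\!d\theta'\;e^{\mathrm i\theta A}e^{\mathrm i\theta'B}\,[A,B]\,e^{\mathrm i(1-\theta')B}e^{\mathrm i(1-\theta)A}. \tag{7}
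$$

The commutator $[E(t,k,p),E(t',k',p')]$ becomes a superposition of the *chains*

$$
\int p(dx)\,d^3y_1\cdots d^3y_b\,p'(dx')\;\kappa_{t\tau_1}(x-y_1)\cdots\kappa_{\tau_bt'}(y_b-x')\;w,\qquad b=0,1,\dots \tag{8}
$$

For $b=0$ the kernel is $\kappa_{tt'}(x-x')$. The word $w$ has two letters with each of the windows $p,p',\delta_{y_1},\dots,\delta_{y_b}$, and its length is $|k|+|k'|+\sum_i|q_i|$.

The superposition runs over $b$ and the parameters $\tau,q,\theta$, with a complex measure that does not depend on the windows. Weight its total variation with $\exp(\xi\sum_i|q_i|)$. The result is bounded, coefficient by coefficient in $\xi$, by $|k||k'|D_\xi(t,t')$, where

$$
D_\xi(t,t')=d(t,t')+\int_{t'}^td\tau\;d(t,\tau)\,a^3(\tau)\,M_\xi(\tau)\,D_\xi(\tau,t'). \tag{9}
$$

Thus $D_\xi$ is the homogeneous mode function that solves $\ddot D+3H\dot D=M_\xi D$, with $D=0$ and $\dot D=a^{-3}$ at $t'$. Its Taylor coefficients in $\xi$ are non-negative. The case $t<t'$ follows by antisymmetry.

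We finally divide the torus into $N$ cells of equal volume $v=\mathcal V/N$, and let $p_j$ be the uniform window on cell $j$. The commutator scale is defined by

$$
c\equiv\frac1v\,\max_{t_1\le t'\le t\le t_n}D_\sigma(t,t').
$$

By (6) it bounds the norm of the commutator of any two cell amplitudes. Gronwall's inequality applied to (9) gives

$$
c\le\frac{d(t_n,t_1)}{v}\,e^{\Lambda},\qquad \Lambda\equiv\int_{t_1}^{t_n}dt\;a^3(t)\,d(t_n,t)\,M_\sigma(t). \tag{10}
$$

## 3 Exact equivalence with a stochastic process

Choose times $t_1\le\dots\le t_n$ and unit vectors $e_l\in\mathbb R^r$. The recorded amplitudes are $A_{lj}=e_l\cdot\Phi(t_l,p_j)$, and those with the same $l$ commute. Writing $k_lA_l=\sum_jk_{lj}A_{lj}$, we define

$$
K(k)=e^{\mathrm ik_1A_1/2}\cdots e^{\mathrm ik_nA_n/2}\;e^{\mathrm ik_nA_n/2}\cdots e^{\mathrm ik_1A_1/2}. \tag{11}
$$

The Keldysh quasi-probability of a state $\rho$ is the Fourier transform of $\mathrm{Tr}\,\rho K(k)$ [14]. For quadratic $V$ one has $K=\exp(\mathrm i\sum_lk_lA_l)$, and one recovers the Wigner function transported along classical solutions, as in [1].

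To each recorded value we add an independent noise with the Student density

$$
h(x)=h(0)\left(1+\frac{x^2}{\sigma^2}\right)^{-m/2},\qquad m>1. \tag{12}
$$

For $m=2$ this is a Lorentzian. For $m>3$ it has the variance $\bar\sigma^2=\sigma^2/(m-3)$. If $\hat h$ denotes its characteristic function, the smoothed distribution of histories $z=(z_{lj})$ is $\mathcal P(z)=\mathrm{Tr}\,\rho\,\Pi(z)$, where

$$
\Pi(z)=\int\prod_{l,j}\frac{dk_{lj}}{2\pi}\,\hat h(k_{lj})\,e^{-\mathrm ik_{lj}z_{lj}}\;K(k). \tag{13}
$$

Our main result is the following.

*Under the assumptions of Section 2, suppose that*

$$
\sigma^2\ge12\,m\,n\,c. \tag{14}
$$

*Then $\Pi(z)$ is a non-negative operator for every $z$, and $\mathcal P$ is a probability density for every state. This holds for any number of cells and any cutoff $\chi$.*

The idea of the proof is to connect $\Pi(z)$ to the identity through self-adjoint operators. Positivity can be lost along such a path only if invertibility is lost, and we shall exclude this by a convergent expansion.

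**Reduction to a flow.** Differentiation in $x$ verifies the identity

$$
\frac{h(x)}{h(0)}=\exp\int(\cos kx-1)\,\nu(dk),\qquad \nu(dk)=\frac m2\,e^{-\sigma|k|}\,\frac{dk}{|k|}. \tag{15}
$$

Let $\nu_\epsilon$ be the restriction of $\nu$ to $|k|>\epsilon$, which has finite mass $|\nu_\epsilon|$. By Lévy's continuity theorem, the probability measures $e^{-|\nu_\epsilon|}\sum_b\nu_\epsilon^{*b}/b!$ converge weakly to $\hat h(k)\,dk/(2\pi h(0))$ as $\epsilon\to0$. In particular, $\hat h$ is integrable.

Fix $z$ and put

$$
B_j^{lk}=e^{\mathrm ik(A_{lj}-z_{lj})/2},\qquad \mathcal L_lX=\sum_j\int\nu_\epsilon(dk)\,B_j^{lk}\,X\,B_j^{lk}. \tag{16}
$$

Since $K(k)$ is unitary and strongly continuous, $\Pi(z)$ is the weak limit of the operators

$$h(0)^{nN}e^{-nN|\nu_\epsilon|}\;e^{\mathcal L_1}\cdots e^{\mathcal L_n}(1).$$

It therefore suffices to prove $\Gamma(n)\ge0$ for fixed $\epsilon$, where

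$$
\frac{d\Gamma}{ds}=\mathcal L_{l(s)}\Gamma,\qquad\Gamma(0)=1,\qquad l(s)=n-\lfloor s\rfloor\quad(0\le s<n). \tag{17}
$$

The maps $\mathcal L_l$ are bounded, and they preserve self-adjointness because $\nu_\epsilon$ is even. Hence $\Gamma(s)$ is self-adjoint and norm continuous. The bottom of its spectrum is then continuous in $s$ and starts at 1. If $\Gamma(s)$ is invertible throughout $[0,n]$, it stays positive.

Suppose that the system

$$
Y_j^{lk}(s)=B_j^{lk}+\int_0^sds'\,[Y_j^{lk}(s'),\Omega(s')],\qquad
\Omega(s)=\sum_j\int\nu_\epsilon(dk)\,Y_j^{l(s)k}(s)\,B_j^{l(s)k} \tag{18}
$$

has a solution on $[0,n]$ with $\|Y_j^{lk}(s)\|\le e^{\sigma|k|/2}$. Then $\Omega$ is bounded and piecewise norm continuous, so the solution of $d\tilde\Gamma/ds=\tilde\Gamma\Omega$ with $\tilde\Gamma(0)=1$ is invertible. By (18), $\tilde\Gamma Y\tilde\Gamma^{-1}$ is constant in $s$, so that $\tilde\Gamma Y=B\tilde\Gamma$. Consequently

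$$\tilde\Gamma\Omega=\sum_j\int\nu_\epsilon(dk)\,B\tilde\Gamma B=\mathcal L_{l(s)}\tilde\Gamma .$$

Uniqueness for (17) gives $\Gamma=\tilde\Gamma$, and $\Gamma$ is invertible. It remains to solve (18).

**An estimate independent of the volume.** The operator $\Omega$ is a sum of $N$ terms, so an estimate by norms alone would depend on $N$. We keep track of positions instead.

Let $w$ be a random word with a fixed number of letters and fixed times and frequencies, but with random windows and phase. Let $J$ be a random cell, possibly correlated with $w$. Assume that $J$ is uniformly distributed and that the window of each letter has the mean $d^3x/\mathcal V$. We then call the family of operators

$$X_j=\mathbb E\,[\,w\mid J=j\,],\qquad j=1,\dots,N,$$

*balanced*, of length $|w|$. For example, $(B_j^{lk})_j$ is balanced, of length $|k|/2$.

For formal power series, $F\ll F'$ will mean inequality of all coefficients. We write $X\prec F(\xi)$ if $X=\int\lambda(d\omega)\,X^\omega$ is a superposition of balanced families whose lengths satisfy

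$$\int|\lambda|(d\omega)\,e^{\xi|w_\omega|}\ll F(\xi).$$

Operator integrals are taken in the strong sense. This relation is compatible with sums and integrals. Since words are unitary, it implies $\|X_j\|\le F(0)$. Appending a letter with the window $p_J$ shows that

$$
X\prec F\quad\Longrightarrow\quad (X_jB_j^{lk})_j\prec e^{\xi|k|/2}F. \tag{19}
$$

The essential estimate is

$$
X\prec F,\quad X'\prec F'\quad\Longrightarrow\quad\Big(\big[X_j,\textstyle\sum_{j'}X'_{j'}\big]\Big)_j\prec\dfrac{c}{1-\xi/\sigma}\;\partial_\xi F\;\partial_\xi F'. \tag{20}
$$

By bilinearity it is enough to prove (20) for balanced families. Let $\mathbb P$ and $\mathbb P'$ be their probability laws, taken independent. Then $\sum_{j'}X'_{j'}=(\mathcal V/v)\,\mathbb E[w']$. Denote the letters of $w$ and $w'$ by $E_\alpha$ and $E'_\beta$, and their windows by $p_\alpha$ and $p'_\beta$. The Leibniz rule gives

$$
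[w,w']=\sum_{\alpha,\beta}w_{<\alpha}\,w'_{<\beta}\,[E_\alpha,E'_\beta]\,w'_{>\beta}\,w_{>\alpha}.
$$

Insert the chains (8), and fix $\alpha$, $\beta$, $b$ and the parameters $\tau,q,\theta$. After extracting the factor $1/v$, the remaining variables are integrated with the positive measure

$$
\mathcal V\;d\mathbb P\;p_\alpha(dx)\;\kappa(x-y_1)\,d^3y_1\cdots d^3y_b\,\kappa(y_b-x')\;p'_\beta(dx')\;d\mathbb P'. \tag{21}
$$

Integrate (21) from the right. The mean of $p'_\beta$ is uniform, so the first integration gives $1/\mathcal V$. Each further kernel integrates to one. Thus (21) is a probability measure under which $(J,w)$ still has the law $\mathbb P$. Integrating from the left shows in the same way that $w'$ still has the law $\mathbb P'$. Integrating from both ends shows that every $y_i$ is uniformly distributed.

The new word therefore defines a balanced family, of length $|w|+|w'|+\sum_i|q_i|$. The sum over $\alpha$, $\beta$ and the chain parameters has the majorant

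$$
\frac1v\sum_{\alpha,\beta}|k_\alpha||k'_\beta|\,D_\xi\;e^{\xi(|w|+|w'|)}\ \ll\ \frac{c}{1-\xi/\sigma}\;|w|e^{\xi|w|}\;|w'|e^{\xi|w'|}.
$$

Here $D_\xi$ is evaluated at the times of the two letters, and we have used that its coefficient of $\xi^b$ is at most $D_\sigma/\sigma^b$. This proves (20).

**Convergence.** We now apply Cauchy's method of majorants. Write $Y=\sum_iY_{(i)}$, with

$$
Y_{(0)}=B,\qquad Y_{(i+1)}(s)=\sum_{i'=0}^i\int_0^sds'\,[Y_{(i')}(s'),\Omega_{(i-i')}(s')], \tag{22}
$$

where $\Omega_{(i)}$ is built from $Y_{(i)}$ as in (18). Let $R(s,\xi)$ be the formal power series that solves

$$
\partial_sR=\frac{c\,m}{1-\xi/\sigma}\;\frac{(\partial_\xi R)^2}{\sigma-R},\qquad R(0,\xi)=\xi. \tag{23}
$$

It is determined recursively in powers of $s$. Its coefficients are non-negative, and $\xi\ll R$. Expand

$$y_k\equiv e^{|k|R/2}=\sum_is^i\,y_{k,i}(\xi).$$

We claim that $Y_{(i)}^{lk}(s)\prec s^i\,y_{k,i}$ for all $l$ and $k$.

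This is true for $i=0$. Suppose it holds up to order $i$. By (19), the families that are summed in $\Omega_{(0)},\dots,\Omega_{(i)}$ are majorised by the corresponding terms of $\int\nu_\epsilon(dk)\,e^{\xi|k|/2}y_k$. The derivative of this series obeys

$$
\partial_\xi\int\nu_\epsilon(dk)\,e^{|k|(\xi+R)/2}\ \ll\ \partial_\xi R\int\nu(dk)\,|k|\,e^{|k|R}=\frac{m\,\partial_\xi R}{\sigma-R}.
$$

By (20) and (22), $Y^{lk}_{(i+1)}(s)$ is then majorised by the term of order $s^{i+1}$ in

$$
\int_0^sds'\;\frac{c}{1-\xi/\sigma}\;\partial_\xi y_k\;\frac{m\,\partial_\xi R}{\sigma-R}.
$$

According to (23), the integrand equals $\partial_{s'}y_k$. This proves the claim.

Equation (23) can be solved explicitly. With $R=\sigma(1-e^{-U})$ and $\zeta=1-\xi/\sigma$, it becomes $\partial_sU=cm\,(\partial_\xi U)^2/\zeta$, with $U=-\ln\zeta$ at $s=0$. The solution is

$$
U=-\ln\zeta+\sum_{i\ge1}\frac{C_i}{3i}\left(\frac{3\,c\,m\,s}{\sigma^2\zeta^3}\right)^i, \tag{24}
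$$

where the $C_i$ are the Catalan numbers. Indeed, substitution reduces the equation to their recursion $C_{i+1}=\sum_{i'}C_{i'}C_{i-i'}$ with $C_0=1$.

Since $\sum_iC_i4^{-i}$ is finite, the series (24) converges at $\xi=0$ whenever $12\,cms\le\sigma^2$. By (14) this covers $0\le s\le n$. Hence $R(s,0)<\sigma$, and

$$
\sum_i\|Y^{lk}_{(i)j}(s)\|\le e^{|k|R(s,0)/2}\le e^{\sigma|k|/2}.
$$

The last expression is integrable with respect to $\nu_\epsilon$. All sums and integrals may therefore be interchanged, and $Y$ solves (18) with the required bound. We conclude that $\Pi(z)\ge0$.

Finally, an integrable continuous function with a non-negative Fourier transform has an integrable transform. Fourier inversion thus gives

$$
\int dz\;e^{\mathrm ik\cdot z}\,\mathcal P(z)=\mathrm{Tr}\,[\rho K(k)]\;\prod_{l,j}\hat h(k_{lj}). \tag{25}
$$

Setting $k=0$ yields the normalisation, which completes the proof.

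**Meaning of the equivalence.** Three properties follow from (25).

1. At each time $t_l$, the joint law of all the cell values is exactly the Born distribution of the undisturbed field, convolved with the noise.
2. For states in $\mathcal S$, every cumulant of order less than $m-1$ that involves at least two different $z_{lj}$ equals the connected Keldysh-ordered quantum correlator. The noise does not contribute to it, because $\ln\prod\hat h$ is a sum of functions of one variable.
3. The $n$ noisy configurations are marginals of the single measurement $\Pi$. An observer who chooses among them cannot violate a Bell inequality with any partner system, since $z$ serves as a local hidden variable.

One may also ask whether the paths follow the classical equation of motion, as they do in [1]. Cell averages obey no closed equation in general, but the homogeneous mode does. Take therefore $\chi$ constant, $N=r=1$ and $e_l=1$. For this paragraph only, assume also that $m>3$, that $V'$ is bounded and that $\Lambda<1$. Both the operator $\Phi(t)$ and the classical solutions satisfy

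$$
\Phi(t)=(1-\vartheta)\,\Phi(t_1)+\vartheta\,\Phi(t_n)+\int_{t_1}^{t_n}d\tau\;g(t,\tau)\,a^3(\tau)\,V'(\tau,\Phi(\tau)). \tag{26}
$$

Here $\vartheta=d(t,t_1)/d(t_n,t_1)$, and the Dirichlet Green function obeys $0\le g(t,\tau)\le d(t_n,\tau)$. Since $\Lambda<1$, the contraction principle gives a unique classical solution $\phi_{cl}(t)$ with end points $z_1$ and $z_n$.

Define the isometry $(\mathcal J\psi)(z)=\Pi(z)^{1/2}\psi$. The first property above gives

$$
\|(z_l\mathcal J-\mathcal JA_l)\psi\|^2=\int dx\;\langle\psi,(x-A_l)^2\,h(x-A_l)\,\psi\rangle=\bar\sigma^2\|\psi\|^2 .
$$

By (26), the operator $\Delta(t)=\phi_{cl}(t)\mathcal J-\mathcal J\Phi(t)$ is then bounded uniformly in $t$. As in (6),

$$
V'(\phi_{cl})\mathcal J-\mathcal JV'(\Phi)=\int\mu_t(dq)\int_0^1d\theta\;e^{\mathrm i\theta q\phi_{cl}}\,\Delta\,e^{\mathrm i(1-\theta)q\Phi}.
$$

Hence $\sup_t\|\Delta\|\le\bar\sigma+\Lambda\sup_t\|\Delta\|$. Since $(z_l-\phi_{cl}(t_l))\mathcal J=(z_l\mathcal J-\mathcal JA_l)-\Delta(t_l)$, we obtain for every state

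$$
\Big\langle\big(z_l-\phi_{cl}(t_l)\big)^2\Big\rangle_{\mathcal P}^{1/2}\le\frac{2\bar\sigma}{1-\Lambda}. \tag{27}
$$

The process thus follows the non-linear classical trajectories up to the size of the noise.

## 4 An analogy: The kicked particle

The free particle served in [1] as a model of a long-wavelength mode. Here it shows that (14) cannot in general be improved by more than a numerical factor.

Let $V=0$ and $r=1$, so that $c=d(t_n,t_1)/v$, and take $t_n>t_1$. The amplitudes $A=\Phi(t_1,p_j)$ and $B=\Phi(t_n,p_j)$ of one cell obey

$$
[A,B]=\mathrm i\gamma c,\qquad\gamma=v\iint p_j(dx)\,\kappa_{t_nt_1}(x-x')\,p_j(dx')\in(0,1],
$$

like two positions of a free particle. The number $\gamma$ is the probability that a random point of the cell stays in it after a displacement drawn from $\kappa$. It equals 1 for $N=1$. It is close to 1 for cubic cells much larger than the cutoff length and the distance travelled by light.

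Let $n$ be even with $mn>6$, and make half of the readings at $t_1$ and half at $t_n$. If $\mathcal P$ is non-negative, so is its marginal on this cell. At $z=0$ the marginal equals

$$
\int dx\,dy\;W(x,y)\,h(x)^{n/2}\,h(y)^{n/2}, \tag{28}
$$

where $W$ is the Wigner function of the pair $(A,B)$. In the first excited state of $A^2+B^2$,

$$\pi\gamma c\,W=(2\varrho-1)e^{-\varrho}\le3\varrho-1,\qquad\varrho=\frac{x^2+y^2}{\gamma c}.$$

After normalisation, $h^{n/2}$ is a Student density of variance $2\sigma^2/(mn-6)$. Therefore (28) is negative unless

$$
\sigma^2\ge\frac{mn-6}{12}\,\gamma\,c. \tag{29}
$$

For $mn\ge12$, the necessary condition (29) and the sufficient condition (14) differ by at most the factor $288/\gamma$.

We turn to the shape of the noise. For quadratic $V$, the scale $c$ does not depend on $\sigma$. One may then let $m\to\infty$ in (14) and obtain Gaussian noise of variance $12nc$. With interactions $c$ grows with $\sigma$, and this limit is not available. The following example shows that the obstruction is real.

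Consider the homogeneous mode with an impulsive interaction $a^3vV=\delta(t-t_*)\,u(\Phi)$, where $t_1<t_*<t_2$. We take $u$ smooth, with bounded derivatives of order two and higher. Let $Q,P$ be the canonical pair just before the kick. The amplitudes at $t_1$ and $t_2$ are

$$
A=Q-d_1P,\qquad B=Q+d_2\,(P-u'(Q)), \tag{30}
$$

with $d_1=d(t_*,t_1)/v$ and $d_2=d(t_2,t_*)/v$. If $u''$ has the form (2), the proof of Section 3 applies, the series (6) now ending after one step. For $u=u_0\cos(Q/f)$, for example, one has

$$c=d_1+d_2+d_1d_2\,|u_0|\,f^{-2}e^{\sigma/f},$$

and Lorentzian noise gives positivity whenever $\sigma^2\ge48c$. In contrast:

*Unless $u$ is at most quadratic, there is no joint measurement whose marginals are $A$ and $B$ with added Gaussian noises, whatever their variances. In particular, no Gaussian smoothing makes the two-time quasi-probability non-negative for all states.*

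Suppose that a positive operator measure $\Pi(dz_1dz_2)$ has such marginals, with variances $s_1^2$ and $s_2^2$. Let $\psi$ and $\psi'$ have bounded spectral support with respect to $A$. For real $y$ and $k$, the Cauchy–Schwarz inequality gives

$$
\begin{aligned}
e^{-s_2^2k^2}\,|\langle\psi,e^{\mathrm ikB}\psi'\rangle|^2&=\Big|\int e^{\mathrm ikz_2}\,\langle\psi,\Pi(dz)\psi'\rangle\Big|^2\\
&\le\int e^{-2yz_1}\langle\psi,\Pi(dz)\psi\rangle\int e^{2yz_1}\langle\psi',\Pi(dz)\psi'\rangle\\
&=e^{4s_1^2y^2}\,\|e^{-yA}\psi\|^2\,\|e^{yA}\psi'\|^2 .
\end{aligned}
$$

These vectors are dense. Hence $T(\lambda)=e^{\mathrm i\lambda A}e^{\mathrm ikB}e^{-\mathrm i\lambda A}$ extends to an entire operator-valued function, with

$$\|T(\lambda)\|\le\exp\big(2s_1^2|\lambda|^2+s_2^2k^2/2\big).$$

For real $\lambda$, equation (30) gives

$$
T(\lambda)=F(Q-\lambda d_1)\;e^{-\mathrm ik\lambda(d_1+d_2)}\;e^{\mathrm ik(Q+d_2P)},\qquad F(x)=e^{\mathrm i[u(x)-u(x+kd_2)]}. \tag{31}
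$$

Thus $\lambda\mapsto F(Q-\lambda d_1)$ is entire, of order at most two. Cauchy's estimates on its Taylor coefficients bound $\sup_x|F^{(b)}(x)|$, and show that $F$ itself extends to an entire function of order at most two.

Since $|F|=1$ on the real axis, we have $F(x)\overline{F(\bar x)}=1$ for all complex $x$, so $F$ has no zeros. By Hadamard's theorem it is the exponential of a polynomial of degree at most two. Therefore $u'''(x)=u'''(x+kd_2)$ for all $x$ and $k$, and $u'''$ is constant. Because $u''$ is bounded, this constant vanishes, which proves the statement.

The example also explains why a bounded Hessian was assumed. From (30),

$$[A,B]=\mathrm i\,\big(d_1+d_2-d_1d_2\,u''(Q)\big).$$

In an unbiased joint measurement, the added variances obey $s_1s_2\ge\frac12|\langle[A,B]\rangle|$ in every state [20]. If $u''$ is unbounded, no additive noise of finite variance can work for all states.

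## 5 The role of expansion and environment

The size of the threshold is set by the expansion. In de Sitter space, $d(t_n,t)\le1/(3Ha^3(t))$. Let the cells have the physical side $e^{N_*}/H$ at $t_1$, let the history last $\Delta N$ e-folds, and let $M_\sigma(t)\le\bar M$. Then (10) gives

$$
\Lambda\le\frac{\bar M\,\Delta N}{3H^2},\qquad c\le\frac{H^2}{3}\,e^{\Lambda-3N_*}.
$$

Condition (14) is therefore met if

$$
\sigma\ \ge\ 2\sqrt{mn}\;H\,\exp\left(\frac{\bar M\,\Delta N}{6H^2}-\frac32N_*\right). \tag{32}
$$

In the linear theory, $N_*$ is essentially the squeezing parameter of a mode of the size of the cell. Equation (32) thus replaces the limit of infinite squeezing in [1] by a finite condition. It is a property of the dynamics alone, so the specially prepared states that had to be excluded in [1] are covered too.

As an example, take $V=m_\phi^2f^2\,(1-\cos(\phi/f))$ with $m_\phi^2=0.03H^2$ and $f\ge H$, so that $M_\sigma=m_\phi^2e^{\sigma/f}$. Let $N_*=10$, $n=\Delta N=50$ and $m=10$. Then $\sigma=2\times10^{-5}H$ satisfies (32). The root mean square of the noise is less than $10^{-4}$ of the typical fluctuation $H/2\pi$, however many cells are observed.

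An environment is not needed, but it is allowed. The modes inside a cell, including the sub-Hubble ones, are contained in (1). Further scalar fields, coupled through a potential of the class (2), are included by leaving some components of $\phi$ unobserved. They may be entangled with the observed field in any way, and they affect the threshold only through $M_\sigma$. No Markov approximation is made.

There is no conflict with the growth of Wigner negativity found in [12]. That negativity takes account of arbitrarily fine structure in phase space, and (29) confirms that negative values are indeed seen at sufficiently fine resolution. For the theories considered here, however, none remains in amplitude histories recorded with the noise (32). The Lagrangian of [12] has a field-dependent kinetic term, so our result does not apply to it directly.

## 6 Conclusions

We have extended the equivalence between primordial fluctuations and a classical stochastic process to interacting scalar fields, to all initial states and to finite squeezing. Above the threshold (14) the smoothed distribution of histories is exactly non-negative, independently of the volume and the cutoff. The free theory shows that the dependence of the threshold on $m$, $n$ and $c$ is optimal up to a numerical factor. The Gaussian smoothing familiar from the linear theory cannot achieve the same, since a single non-quadratic kick defeats it at every width.

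The result has definite limits. The background is fixed, and derivative couplings, including those of gravity, are not covered. Uniformity in the cutoff refers to a fixed bare potential and is not a construction of a renormalised continuum theory. The process need not be Markovian, and we have shown that it follows classical trajectories only for the homogeneous mode. Finally, the existence of a probability distribution for histories does not explain why one particular history is realised.

## References

[1] C. Kiefer and D. Polarski, Ann. Phys. (Leipzig) **7** (1998) 137, gr-qc/9805014.

[2] D. Polarski and A. A. Starobinsky, Class. Quantum Grav. **13** (1996) 377.

[3] N. D. Cartwright, Physica A **83** (1976) 210.

[4] L. Diósi and C. Kiefer, J. Phys. A **35** (2002) 2675, quant-ph/0111139.

[5] C. Kiefer, I. Lohmar, D. Polarski and A. A. Starobinsky, Class. Quantum Grav. **24** (2007) 1699.

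[6] D. H. Lyth and D. Seery, Phys. Lett. B **662** (2008) 309, astro-ph/0607647.

[7] M. van der Meulen and J. Smit, JCAP **11** (2007) 023, arXiv:0707.0842.

[8] Y. L. Launay, G. I. Rigopoulos and E. P. S. Shellard, arXiv:2412.16143.

[9] G. Ballesteros, J. Gambín Egea and A. Pérez Rodríguez, arXiv:2604.18416.

[10] F. Hernández, D. Ranard and C. J. Riedel, arXiv:2307.05326.

[11] R. L. Hudson, Rep. Math. Phys. **6** (1974) 249.

[12] A. Ireland and V. Vennin, arXiv:2601.22219.

[13] Yu. V. Nazarov and M. Kindermann, Eur. Phys. J. B **35** (2003) 413.

[14] P. P. Hofer, Quantum **1** (2017) 32, arXiv:1702.00998.

[15] J. Kofler and Č. Brukner, Phys. Rev. Lett. **99** (2007) 180403.

[16] S. Goldstein and D. N. Page, Phys. Rev. Lett. **74** (1995) 3715.

[17] B. Nachtergaele, H. Raz, B. Schlein and R. Sims, Commun. Math. Phys. **286** (2009) 1073.

[18] A. Bakshi, A. Liu, A. Moitra and E. Tang, arXiv:2403.16850.

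[19] D. Fujiwara, J. Analyse Math. **35** (1979) 41; K. Yajima, J. Analyse Math. **56** (1991) 29.

[20] E. Arthurs and M. S. Goodman, Phys. Rev. Lett. **60** (1988) 2447.
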